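\documentclass[pre,aps,preprint,amsmath,amssymb]{revtex4-2}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Ein}{E_{\rm in}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Integrable discretizations of the Maxwell--Bloch equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integrable lattice of Kuk and Gabitov for the Maxwell--Bloch equations is of second order, its
convergence is known from numerical tests, and the linear evolution of its scattering data rests
on an assumption about the final state of the medium. We construct explicit integrable
discretizations of order $2K$ in time and $2J$ in space, for all $K$ and $J$, and prove that they
converge. A grid cell is a block of two-spin exchange steps whose detunings and positive weights
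come from the zeros of Pad\'e approximants, and the incoming pulse is placed on the lattice by a
local isospectral map. The Bloch lengths and the energy balance remain exact. The error bound holds
on any finite rectangle, for smooth pulses of any amplitude, in absorbing and inverted media. Its
constant does not depend on the line shape, so no order is lost for atoms whose detuning the grid
does not resolve. The case $K=J=1$ proves the second-order convergence of the original lattice. On
an infinite time axis we show that a summable pulse leaves every row of an absorbing medium in the
ground state, unless the transmission coefficient vanishes at the spectral point of that row, in
which case the row is left fully inverted. In both cases the ratio $b^*/a$ of the scattering
coefficients is multiplied by the same Blaschke factor. Resonant absorption arises as the weak
limit of the products of these factors.
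\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Light pulses that are shorter than the relaxation times of a two-level medium exchange energy with
it coherently. A weak pulse is absorbed by a broadened line, whereas a strong one breaks up into
solitons of self-induced transparency~\cite{McCallHahn,Lamb}. Both regimes are governed by the
Maxwell--Bloch (MB) equations, which can be solved by the inverse scattering
transform~\cite{AKN,GZM,LiMiller}. Common numerical methods for these
equations~\cite{Ziolkowski,Bidegaray} do not inherit their integrability.

Kuk and Gabitov~\cite{KukGabitov} recently obtained a scheme that does. It is explicit, has a Lax
pair and exact solitons, and is a physical realization of a Yang--Baxter map of
Tsuchida~\cite{Tsuchida} and of Goncharenko and Veselov~\cite{GoncharenkoVeselov}. Their tests
show second-order accuracy and no gain in cost per accuracy over standard schemes. They leave
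open the proof of convergence, the return of the medium to its ground state (on which their linear
law for the scattering data depends), and the way in which this lossless law produces absorption
in the continuum limit. For a real field and a sharp line the lattice becomes Hirota's discrete
sine-Gordon equation~\cite{Hirota}. For that equation Bobenko, Matthes and Suris proved
convergence with a first-order error bound~\cite{BMS}, and Boiti \textit{et al.} found the
evolution of the scattering data~\cite{Boiti}. To our knowledge, no integrable discretization of
the MB equations of order higher than two has been given.

Several of our tools are known. For linear equations, a product of Crank--Nicolson steps with
complex lengths taken from a Pad\'e approximant has high
order~\cite{vanDijkToyama,Guddati,Freschi}. For integrable equations, replacing an exponential by
a rational function in a factorization problem is the idea behind Miwa's variables~\cite{Miwa} and
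Suris' recipe for discretization~\cite{Suris}. The factorization that solves a characteristic
problem is Krichever's nonlinear d'Alembert formula~\cite{Krichever}, carried over to Hirota's
equation by Kobayashi~\cite{Kobayashi}. Two further difficulties arise for the MB equations. A
given pulse has to be converted into lattice variables without loss of order and without changing
the lattice parameters. In addition, a Lorentzian or Doppler line contains atoms that oscillate
arbitrarily fast on the scale of the grid.

In this paper we overcome both difficulties. We obtain explicit integrable schemes with the error
$O(\Delta t^{2K}+\Delta x^{2J})$ for arbitrary $K$ and $J$, apart from the quadrature error of the
line, with a constant that is the same for all lines [Eq.~\eqref{eq:main}]. The estimate also
covers the scheme of Ref.~\cite{KukGabitov}. We then find the final state of every row of the
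lattice [Eq.~\eqref{eq:dichotomy}]. The assumption of Ref.~\cite{KukGabitov} holds except in one
resonant case, which does occur, and there is a linear law that holds without exception
[Eq.~\eqref{eq:linear}]. Its weak limit is the law of the continuous theory, including absorption
[Eq.~\eqref{eq:beer}].

The model is stated in Sec.~\ref{sec:model} and the lattice is built in Sec.~\ref{sec:lattice}.
Section~\ref{sec:convergence} proves convergence, Sec.~\ref{sec:scattering} treats the scattering
data, and Sec.~\ref{sec:conclusions} lists what remains open. The Appendixes contain the derivation
of the step and two auxiliary estimates.

\section{Model}
\label{sec:model}

We use the units of Ref.~\cite{KukGabitov}. The field $E(x,t)$ and the polarization $\rho$ and
inversion $N$ of atoms with detuning $\epsilon$ obey
\begin{equation}
  E_x=\int\rho\,dg(\epsilon),\qquad \rho_t+2\ii\epsilon\rho=NE,\qquad
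  N_t=-\tfrac12(E^*\rho+E\rho^*).
  \label{eq:MB}
\end{equation}
The line $g$ is any probability measure on the real axis; a sharp line is a unit mass at
$\epsilon=0$. We regard $\rho$ and $N$ as defined for all real $\epsilon$. The input
$E(0,t)=\Ein(t)$ is infinitely differentiable and vanishes for $t\le0$. For $t\le0$ the medium has
$\rho=0$ and $N=N_-$, with $N_-=-1$ (absorber) or $N_-=1$ (amplifier). This problem has a unique
global solution (Appendix~\ref{app:continuous}).

The Lax pair~\cite{AKN,GZM} is $\Psi_t=U\Psi$, $\Psi_x=V\Psi$, where
\begin{equation}
\begin{gathered}
  U=-\ii\lambda\sigma_3-\tfrac12u(E),\qquad
  V=\frac{\ii}{4}\int\frac{\hat\rho\,dg(\epsilon)}{\lambda-\epsilon},\\
  u(E)=\begin{pmatrix}0&E\\-E^*&0\end{pmatrix},\qquad
  \hat\rho=\begin{pmatrix}N&\rho\\ \rho^*&-N\end{pmatrix}.
\end{gathered}
  \label{eq:lax}
\end{equation}
We work with the Jost matrix $Y(x,t,\lambda)$, for which $Ye^{-\ii\lambda t\sigma_3}$ solves the
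first equation of the pair:
\begin{equation}
  Y_t=-\ii\lambda[\sigma_3,Y]-\tfrac12uY,\qquad Y|_{t=0}=I.
  \label{eq:jost}
\end{equation}
It is entire in $\lambda$, unitary for real $\lambda$, and satisfies
$|Y^{\pm1}|\le e^{2t|\im\lambda|}$, where $|\cdot|$ is the operator norm. The Bloch equations read
$\hat\rho_t=[U(\epsilon),\hat\rho]$, so that
\begin{equation}
  \hat\rho(x,t,\epsilon)=N_-\,Y(x,t,\epsilon)\,\sigma_3\,Y(x,t,\epsilon)^{-1}.
  \label{eq:rhoY}
\end{equation}
For functions of $\lambda$ we write $F^*(\lambda)=\overline{F(\bar\lambda)}$, entry by entry. The
matrices $U$, $V$, $Y$ and their lattice analogues have the $\sigma_2$-symmetry
$\sigma_2F\sigma_2=F^*$.

\section{The integrable lattice}
\label{sec:lattice}
We first allow both edges of the elementary step to be detuned, then assemble such steps into a
cell, and finally connect the lattice variables with the physical fields. All quantities are in
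physical units.

\subsection{Discrete Lax pair and explicit step}
\label{sec:step}
A time edge carries a real number $c$ and a complex number $e$, and a space edge carries a
traceless Hermitian matrix $s$. The Lax matrices are
\begin{equation}
\begin{aligned}
  \mathbf U&=-\ii(\lambda-\beta)\sigma_3+cI-\tfrac12u(e),&\qquad c^2+\tfrac14|e|^2&=\kappa^2,\\
  \mathbf V&=I+\frac{\ii s}{4(\lambda-\epsilon)},&\qquad s^2&=r^2I,
\end{aligned}
  \label{eq:UV}
\end{equation}
with real $\beta,\epsilon$ and positive $\kappa,r$. We label the edges by the zeros of
$\det\mathbf U$ and $\det\mathbf V$ in the upper half-plane,
\[
  \mu=\beta+\ii\kappa,\qquad \nu=\epsilon+\ii r/4 .
\]
An empty time edge, $c=\kappa$ and $e=0$, has the matrix
$\mathbf U^0=\diag[-\ii(\lambda-\bar\mu),\,\ii(\lambda-\mu)]$.

If $\mu\neq\nu$, the compatibility condition $\mathbf U'\mathbf V=\mathbf V''\mathbf U$ is solved
for all edge variables by
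\begin{equation}
\begin{gathered}
  s''=GsG^{-1},\qquad G=\mathbf U(\epsilon)-\tfrac14\sigma_3s,\\
  e'=e+\tfrac12(s+s'')_{12},\qquad c'=c+\tfrac14(s''-s)_{11},
\end{gathered}
  \label{eq:step}
\end{equation}
and the new edges have the same $\mu$ and $\nu$ as the old ones (Appendix~\ref{app:step}). This is
the Yang--Baxter map of Refs.~\cite{Tsuchida,GoncharenkoVeselov}. The step of
Ref.~\cite{KukGabitov} has $\mu=\ii/\Delta t$; its variables are $e=E$, $c=(1+C)/\Delta t$ and, for
a sharp line, $s=\Delta x\,\hat\rho$.

\subsection{Choice of the lattice parameters}
\label{sec:parameters}
The diagonal Pad\'e approximant of $e^z$ is $P_K(z)/P_K(-z)$, where
\[
  P_K(z)=\sum_{k=0}^K\frac{(2K-k)!\,K!}{(2K)!\,k!\,(K-k)!}\,z^k
  =\prod_{k=1}^K\bigl(1+z/z^{(K)}_k\bigr).
\]
We use the following classical facts~\cite{HairerWanner}. The numbers $z^{(K)}_k$ have positive
real parts,
\begin{equation}
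  \log\frac{P_K(z)}{P_K(-z)}=z+C_Kz^{2K+1}+O(z^{2K+3}),\qquad
  C_K=\frac{(-1)^{K-1}(K!)^2}{(2K)!\,(2K+1)!},
  \label{eq:pade}
\end{equation}
and no other rational function of degree $K$ approximates $e^z$ to this order. The $z^{(K)}_k$ are
real or come in conjugate pairs. They are distinct, because $zP_K''-(z+2K)P_K'+KP_K=0$ and
$P_K(0)=1$.

Let $g_L$ be a quadrature of the line, with real nodes $\epsilon_1,\dots,\epsilon_L$ and positive
weights $w_l$ of sum one. We divide the time side of each cell of the grid
$(t_n,x_m)=(n\Delta t,m\Delta x)$ into $K$ edges and its space side into $JL$ edges (sublayers),
with the parameters
\begin{equation}
  \mu_k=\frac{\ii z^{(K)}_k}{2\Delta t},\qquad
  \nu_{lj}=\epsilon_l+\frac{\ii w_l\Delta x}{2z^{(J)}_j}.
  \label{eq:parameters}
\end{equation}
The edges may be taken in any fixed order. All radii $r_{lj}=4\im\nu_{lj}$ are positive, and
$\sum_jr_{lj}=w_l\Delta x$ because $P_J'(0)=\tfrac12$. We assume
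$\Delta t\,\Delta x<2\min_k\re z_k^{(K)}$, so that $\im\nu_{lj}<\im\mu_k$ and every step is
defined. A cell is crossed in $KJL$ explicit steps~\eqref{eq:step}. At $t=0$ we set
$s=N_-r\sigma_3$ on each sublayer.

For $K=J=1$ this is the lattice of Ref.~\cite{KukGabitov} with its ordered sublayers. For $K=J=2$
and a sharp line,
\begin{equation}
  \mu_{1,2}=\frac{\pm\sqrt3+3\ii}{2\Delta t},\qquad
  \nu_{1,2}=\frac{(\pm\sqrt3+3\ii)\,\Delta x}{24}.
  \label{eq:fourth}
\end{equation}
Fourth order in $x$ is thus obtained by splitting the line into two equal components with the
detunings $\pm\sqrt3\,\Delta x/24$.

Let $\cU_{n,m}$ and $\cV_{n,m}$ be the ordered products of the matrices $\mathbf U$ and $\mathbf V$
along the two sides that leave the node $(n,m)$. They are the Lax pair of the scheme,
\begin{equation}
  \cU_{n,m+1}\cV_{n,m}=\cV_{n+1,m}\,\cU_{n,m},
  \label{eq:cell}
\end{equation}
and their determinants depend neither on the node nor on the solution. The product $\cU_\infty$ of
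empty edges and the initial product $\cV_-=\cV_{0,m}$ are diagonal. The ratio of the second
diagonal entry to the first is $Q$ for $\cU_\infty$ and $\chi^{-N_-}$ for $\cV_-$, where
\begin{equation}
\begin{gathered}
  Q(\lambda)=\frac{P_K(2\ii\lambda\Delta t)}{P_K(-2\ii\lambda\Delta t)},\\
  \chi(\lambda)=\prod_{l,j}\frac{\lambda-\bar\nu_{lj}}{\lambda-\nu_{lj}}
  =\prod_l\frac{P_J(\zeta_l)}{P_J(-\zeta_l)},\qquad
  \zeta_l=\frac{\ii w_l\Delta x}{2(\lambda-\epsilon_l)}.
\end{gathered}
  \label{eq:Qchi}
\end{equation}
Their continuous counterparts are $e^{2\ii\lambda\Delta t}$ and $\prod_le^{\zeta_l}$. Each of these
exponentials is therefore approximated to the highest order possible for its number of edges.

\subsection{Input and output}
\label{sec:input}
The input map uses the standard Riccati expansion~\cite{FaddeevTakhtajan} of the spectral problem,
\begin{equation}
\begin{gathered}
  \varphi(t,\lambda)=\sum_{j=1}^{2K+1}\frac{\varphi_j(t)}{\lambda^j},\qquad
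  \varphi_1=\frac{\ii}{4}\Ein,\\
  \varphi_{j+1}=\frac{\ii}{2}\Bigl(\partial_t\varphi_j
  +\tfrac12\Ein^*\sum_{k=1}^{j-1}\varphi_k\varphi_{j-k}\Bigr).
\end{gathered}
  \label{eq:riccati}
\end{equation}
We determine the edges of $\cU_{n,0}=\mathbf U_K\cdots\mathbf U_1$ one after another by
\begin{equation}
\begin{gathered}
  \begin{pmatrix}v_1\\v_2\end{pmatrix}
  =\mathbf U_{k-1}(\mu_k)\cdots\mathbf U_1(\mu_k)\begin{pmatrix}\varphi(t_n,\mu_k)\\1\end{pmatrix},\\
  c_k=\kappa_k\frac{|v_2|^2-|v_1|^2}{|v_1|^2+|v_2|^2},\qquad
  e_k=\frac{4\kappa_kv_1\bar v_2}{|v_1|^2+|v_2|^2}.
\end{gathered}
  \label{eq:input}
\end{equation}
The vector $v$ is nonzero since the $\mu_k$ are distinct, so the map is defined for any amplitude.
It gives $c_k^2+\tfrac14|e_k|^2=\kappa_k^2$ and $\mathbf U_k(\mu_k)v=0$, and hence
\begin{equation}
  \cU_{n,0}(\mu_k)\,\bigl(\varphi(t_n,\mu_k),1\bigr)^T=0,\qquad k=1,\dots,K.
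  \label{eq:kernel}
\end{equation}
The derivatives in~\eqref{eq:riccati} may be replaced by those of the polynomial that interpolates
$\Ein$ at $2K+1$ neighboring grid points (Appendix~\ref{app:input}).

Let $\mathbf s_{n,m}$ be the sum of the matrices $s$ over the sublayers of $\cV_{n,m}$. The field
and the density matrix at the nodes are read off by
\begin{equation}
\begin{aligned}
  E_{n,m+1}&=E_{n,m}+(\mathbf s_{n,m})_{12},&\qquad E_{n,0}&=\Ein(t_n),\\
  \hat\rho_{n+1,m}(\epsilon)&=\cU_{n,m}(\epsilon)\,\hat\rho_{n,m}(\epsilon)\,\cU_{n,m}(\epsilon)^{-1},
  &\qquad \hat\rho_{0,m}&=N_-\sigma_3 .
\end{aligned}
  \label{eq:output}
\end{equation}

\subsection{Conservation laws and solitons}
\label{sec:invariants}
Every sublayer keeps its Bloch length $r$. For real $\epsilon$ the matrix $\cU(\epsilon)$ is a
nonzero multiple of a unitary one, so $\hat\rho_{n,m}(\epsilon)$ has unit Bloch length as well.
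Let $W_m=8\sum(\kappa-c)$, summed over the time edges at $x_m$ between $0$ and $t_n$. The last
equation of~\eqref{eq:step} gives the exact energy balance
\begin{equation}
  W_{m+1}-W_m=-2\,(\mathbf s_{n,m}-\mathbf s_{0,m})_{11}.
  \label{eq:energy}
\end{equation}

The dressing construction of Ref.~\cite{KukGabitov} acts on one edge at a time. It preserves the
poles, the behavior at infinity, the symmetry and the determinant of each Lax matrix, and
therefore the form~\eqref{eq:UV} and the parameters. It thus gives exact multisoliton solutions
here too, in which the norming constant of an eigenvalue $\lambda_1$ in an absorber carries the
factor $Q(\lambda_1)^n\chi(\lambda_1)^m$. A soliton moves along a line on which this factor has
constant modulus. For a sharp line and $\lambda_1=\ii\eta$, Eq.~\eqref{eq:pade} gives the inverse
velocity
\begin{equation}
  \frac1v=-\frac{\Delta t}{\Delta x}\,\frac{\log\chi(\ii\eta)}{\log Q(\ii\eta)}
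  =\frac1{4\eta^2}\Bigl[1+C_J\Bigl(\frac{\Delta x}{2\eta}\Bigr)^{2J}-C_K(2\eta\Delta t)^{2K}+\dots\Bigr].
  \label{eq:velocity}
\end{equation}
It is accurate to high order for every $\eta$, with no calibration.

\section{Convergence}
\label{sec:convergence}
We state the error estimate, prove it by comparing the lattice and continuous Jost matrices, and
apply it to the second-order lattice and to the Lorentzian line.

\subsection{Error estimate}
\label{sec:estimate}
Fix $K,J\ge1$ and a rectangle $0\le x\le x_{\max}$, $0\le t\le t_{\max}$. Let $E,\hat\rho$ be the
solution of~\eqref{eq:MB}, and let
\[
  \delta_g=\sup_{x,t}\Bigl|\int\hat\rho(x,t,\epsilon)\,d(g-g_L)(\epsilon)\Bigr|
\]
be the quadrature error on this rectangle. For a line with finitely many components we take
$g_L=g$, and $\delta_g=0$. Our main result is that there are positive constants $A$ and $h_0$ such
that, for all $\Delta t,\Delta x\le h_0$ and at all nodes of the rectangle,
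\begin{equation}
  |E_{n,m}-E(x_m,t_n)|+\sup_{\epsilon\in\mathbb R}\bigl|\hat\rho_{n,m}(\epsilon)-\hat\rho(x_m,t_n,\epsilon)\bigr|
  \le A\bigl(\Delta t^{2K}+\Delta x^{2J}+\delta_g\bigr).
  \label{eq:main}
\end{equation}
The atoms of the lattice give the cell averages with the same accuracy,
\begin{equation}
  \frac1{\Delta x}\Bigl|\mathbf s_{n,m}-\int_{x_m}^{x_{m+1}}\!\!\int\hat\rho(x,t_n,\epsilon)\,dg(\epsilon)\,dx\Bigr|
  \le A\bigl(\Delta t^{2K}+\Delta x^{2J}+\delta_g\bigr).
  \label{eq:averages}
\end{equation}
The constants depend only on $K$, $J$, the rectangle and bounds on finitely many derivatives of
$\Ein$. They do not depend on the line, on the number, nodes or weights of the quadrature, on the
ordering of the edges, or on the ratio of the steps. In particular, $|\epsilon_l|\Delta t$ need
not be small.

\subsection{Stability and proof of the estimate}
\label{sec:stability}
Replacing $g$ by $g_L$ in~\eqref{eq:MB} changes $E$, $\hat\rho$ and the cell averages by
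$O(\delta_g)$ (Appendix~\ref{app:continuous}), so we may assume $g=g_L$. In this subsection and in
Appendix~\ref{app:input} we divide $\cU$ and $\cV$ by the square roots of their determinants. For
$\cU$ we take the root that is positive on the real axis; it is analytic for
$|\im\lambda|<\min_k\kappa_k$. For $\cV$ we take
$\prod[1+r^2/(16(\lambda-\epsilon)^2)]^{1/2}=1+O(\lambda^{-2})$, which is analytic off the segments
$[\bar\nu,\nu]$. These scalars cancel in~\eqref{eq:cell}.

Let $\Gamma$ be the positively oriented boundary of the strip $|\im\lambda|<1$, and let
$\|\cdot\|_p$ be the norm of $L^p(\Gamma)$. For small steps all points $\nu$ lie inside the strip
and all points $\mu$ lie outside. Fix $n$ and put
\begin{equation}
  Y_m=Y(x_m,t_n,\lambda),\qquad
  \tilde Y_m=\cU_{n-1,m}\cdots\cU_{0,m}\,\cU_\infty^{-n},\qquad
  \Lambda_m=\tilde Y_mY_m^{-1}-I .
  \label{eq:Lambda}
\end{equation}
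The error $\Lambda_m$ is analytic in the closed strip. It is $O(1/\lambda)$ there, since
$\tilde Y_m$ is rational with $\tilde Y_m(\infty)=I$ and $Y_m=I+O(1/\lambda)$ by~\eqref{eq:expansion}.
Appendix~\ref{app:input} shows that the input map gives $|\Lambda_0|=O(\Delta t^{2K}/|\lambda|)$ on
$\Gamma$, so that
\begin{equation}
  \|\Lambda_0\|_2=O(\Delta t^{2K}).
  \label{eq:Lambda0}
\end{equation}

Let $X_m(\lambda)$ be the transfer matrix of $\Psi_x=V\Psi$ from $x_m$ to $x_{m+1}$ at the time
$t_n$. At $t=0$ the corresponding matrix is $X_-=\exp(\tfrac12N_-\sigma_3\sum_l\zeta_l)$, while
$\cV_-=\exp(\tfrac12N_-\sigma_3\log\chi)$. Both commute with $e^{\ii\lambda t\sigma_3}$ and with
$\cU_\infty$. The compatibility of~\eqref{eq:lax} and Eq.~\eqref{eq:cell} therefore give
\[
  X_mY_m=Y_{m+1}X_-,\qquad \cV_{n,m}\tilde Y_m=\tilde Y_{m+1}\cV_- .
\]
The free phases $Q^n$ and $e^{2\ii\lambda t_n}$, which differ strongly at large $\lambda$, do not
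appear here. This is why the estimate is uniform in the detuning. Combining the two relations, we
find
\[
  \cV_{n,m}(I+\Lambda_m)=(I+\Lambda_{m+1})(X_m+\mathcal R_m),\qquad
  \mathcal R_m=Y_{m+1}(\cV_--X_-)Y_m^{-1},
\]
which we rewrite as
\begin{equation}
\begin{gathered}
  (\cV_{n,m}-X_m)-(\Lambda_{m+1}-\Lambda_m)=\mathcal F_m,\\
  \mathcal F_m=\Lambda_{m+1}(X_m-I)-(\cV_{n,m}-I)\Lambda_m+(I+\Lambda_{m+1})\mathcal R_m .
\end{gathered}
  \label{eq:split}
\end{equation}

The right-hand side is controlled by the conserved Bloch lengths. On $\Gamma$ we have
$|\lambda-\epsilon_l|\ge1$, the sublayers of the class $l$ are detuned from $\epsilon_l$ by
$O(\Delta x)$, and their radii add up to $w_l\Delta x$. Hence
\[
  |X_m-I|+|\cV_{n,m}-I|=O\Bigl(\Delta x\sum_l\frac{w_l}{|\lambda-\epsilon_l|}\Bigr).
\]
The sum is at most $1$, and its $L^2$ norm is at most $\sqrt{2\pi}$ for any nodes and weights.
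By~\eqref{eq:pade} and the bound on $Y^{\pm1}$ we have $|\mathcal R_m|=O(\sum_l|\zeta_l|^{2J+1})$,
so $\|\mathcal R_m\|_p=O(\Delta x^{2J+1})$ for $p=1,2,\infty$, again for any nodes and weights.
H\"older's inequality now gives
\begin{equation}
  \|\mathcal F_m\|_1+\|\mathcal F_m\|_2
  \le A_1\Delta x\bigl(\|\Lambda_m\|_2+\|\Lambda_{m+1}\|_2+\Delta x^{2J}\bigr)
  \label{eq:Fbound}
\end{equation}
with a constant $A_1$ that does not depend on the line.

The two terms on the left of~\eqref{eq:split} are separated by the Cauchy integral over $\Gamma$,
evaluated from inside the strip. This operator is bounded on $L^2(\Gamma)$, because on each line
and between the two lines it is a Fourier multiplier of modulus at most one. It reproduces
$\Lambda_{m+1}-\Lambda_m$. It annihilates $\cV_{n,m}-X_m$, which is analytic for $|\im\lambda|\ge1$
and is $O(1/\lambda)$. Thus $\|\Lambda_{m+1}-\Lambda_m\|_2=O(\|\mathcal F_m\|_2)$. For small
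$\Delta x$, Eqs.~\eqref{eq:Lambda0} and~\eqref{eq:Fbound} and the discrete Gronwall inequality yield
\begin{equation}
  \|\Lambda_m\|_2=O(\Delta t^{2K}+\Delta x^{2J}),\qquad x_m\le x_{\max}.
  \label{eq:Lambdam}
\end{equation}

By Cauchy's formula, $|\Lambda_m(\epsilon)|=O(\|\Lambda_m\|_2)$ uniformly in real $\epsilon$.
Equation~\eqref{eq:output} means that $\hat\rho_{n,m}=N_-\tilde Y_m\sigma_3\tilde Y_m^{-1}$ with a
unitary $\tilde Y_m(\epsilon)$, and comparison with~\eqref{eq:rhoY} proves the bound on $\hat\rho$
in~\eqref{eq:main}.

Finally we integrate~\eqref{eq:split} over $\Gamma$, regarded as the limit of long rectangles whose
short sides contribute nothing. The integral of $\Lambda_{m+1}-\Lambda_m$ vanishes. The function
$\cV_{n,m}-X_m$ is analytic outside a compact subset of the strip, so its integral is $2\pi\ii$
times its coefficient of $1/\lambda$ at infinity:
\[
  \frac{\ii}{4}\Bigl(\mathbf s_{n,m}-\int_{x_m}^{x_{m+1}}\!\!\int\hat\rho\,dg\,dx\Bigr)
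  =\frac1{2\pi\ii}\int_\Gamma\mathcal F_m\,d\lambda .
\]
Together with~\eqref{eq:Fbound} and~\eqref{eq:Lambdam} this proves~\eqref{eq:averages}. Summing the
off-diagonal entry over the cells and using the first equation of~\eqref{eq:MB}, we obtain the
bound on $E$ in~\eqref{eq:main}.

For a sharp line and $K=J$, an error $\delta$ is therefore reached in $O(\delta^{-1/K})$ elementary
steps, where a second-order scheme takes of the order of $\delta^{-1}$.

\subsection{The second-order lattice}
\label{sec:second}
For $K=1$ we have $\mu=\ii/\Delta t$, and~\eqref{eq:riccati} gives
\[
  \varphi(t_n,\mu)=\frac{\Delta t}{4}\Bigl[\Ein+\frac{\Delta t}{2}\Ein'
  +\frac{\Delta t^2}{4}\bigl(\Ein''+\tfrac14|\Ein|^2\Ein\bigr)\Bigr]_{t=t_n}.
\]
The cubic term cancels in~\eqref{eq:input}, which becomes
$e=\Ein(t_{n+1/2})+\tfrac18\Delta t^2\Ein''(t_n)+O(\Delta t^3)$ with $c>0$. The point sampling
$e=\Ein(t_{n+1/2})$ of Ref.~\cite{KukGabitov} thus agrees to $O(\Delta t^3)$ with our map applied
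to the pulse $\Ein-\tfrac18\Delta t^2\Ein''$. Such a difference does not affect~\eqref{eq:Lambda0}
(Appendix~\ref{app:input}), and the change of the pulse alters the exact solution by
$O(\Delta t^2)$ (Appendix~\ref{app:continuous}). Hence~\eqref{eq:main} and~\eqref{eq:averages} hold
for the scheme of Ref.~\cite{KukGabitov} with $K=J=1$.

That scheme reads the field on the time edges. By~\eqref{eq:step},
$e_{n,m}-e_{n,0}$ is the mean of $E_{n,m}-E_{n,0}$ and $E_{n+1,m}-E_{n+1,0}$. Since $E_{tt}$ is
bounded independently of the line, we conclude that
\begin{equation}
  e_{n,m}=E(x_m,t_{n+1/2})+O(\Delta t^2+\Delta x^2+\delta_g).
  \label{eq:secondorder}
\end{equation}

\subsection{Lorentzian line}
\label{sec:lorentz}
For any line, $\delta_g\to0$ when $g_L\to g$ weakly, because $|\hat\rho|=1$ and
$|\partial_\epsilon\hat\rho|\le2t$. For a Lorentzian line of width $\gamma$, the substitution
$\epsilon=\gamma\tan\vartheta$ gives $dg=d\vartheta/\pi$, and the quadrature of
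Ref.~\cite{KukGabitov} is the midpoint rule in $\vartheta$. By~\eqref{eq:rhoY}
and~\eqref{eq:expansion}, for every $M$ the matrix $\hat\rho$ is a polynomial in $1/\epsilon$ up to
a remainder $O(\epsilon^{-M})$ at both ends of the strip. Cauchy's estimates give the same bound
for all $\epsilon$-derivatives of the remainder on the real axis, so its $j$th derivative in
$\vartheta$ is $O(\epsilon^{2j-M})$. Consequently $\hat\rho$ is a smooth $\pi$-periodic function of
$\vartheta$, uniformly on the rectangle, and $\delta_g$ decreases faster than any power of $1/L$.

\section{Evolution of the scattering data}
\label{sec:scattering}
We now let time run to infinity in an absorber, $N_-=-1$. We determine the state in which a pulse
leaves the atoms, deduce the evolution of the scattering data, and pass to the continuum limit.

\subsection{Final state of the medium}
\label{sec:final}
Consider one sublayer with the parameter $\nu=\epsilon+\ii r/4$. Number the time edges that enter
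it by $k=1,2,\dots$, so that $\mu_k$ has the period $K$, and let $s_k$ be the state of the sublayer
after the $k$th edge. We assume only that the incoming field is summable,
\begin{equation}
  \sum_k|\mathbf U_k-\mathbf U_k^0|<\infty .
  \label{eq:summable}
\end{equation}
If all $c_k$ are positive, this says that $\sum_k|e_k|<\infty$. For real $\lambda$ the matrices
$\mathbf U_k$ and $\mathbf U_k^0$ are unitary up to the same scalar, so the scattering matrix
\[
  S(\lambda)=\lim_{k\to\infty}(\mathbf U^0_k\cdots\mathbf U^0_1)^{-1}\mathbf U_k\cdots\mathbf U_1
  =\begin{pmatrix}a&-b^*\\ b&a^*\end{pmatrix}
\]
exists and is unitary. As in Ref.~\cite{KukGabitov}, we call $a$ the transmission coefficient.

Let $y_k$ be the vector $\mathbf U_k\cdots\mathbf U_1(1,0)^T$ divided by
$(\mathbf U^0_k\cdots\mathbf U^0_1)_{11}$. Then
\begin{equation}
  y_k=\bigl[\diag(1,q_k)+F_k\bigr]y_{k-1},\qquad
  q_k=-\frac{\lambda-\mu_k}{\lambda-\bar\mu_k},\qquad
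  F_k=\frac{\mathbf U_k-\mathbf U_k^0}{-\ii(\lambda-\bar\mu_k)}.
  \label{eq:yk}
\end{equation}
For $\im\lambda\ge0$ we have $|q_k|\le1$, and $\sum_k|F_k|$ converges uniformly. Hence $y_k$ is
bounded and its first component converges uniformly. The limit continues $a$ analytically to the
upper half-plane, with $a(\infty)=1$.

We show that $s_k$ always has a limit, namely
\begin{equation}
  s_\infty=\begin{cases}-r\sigma_3&\text{if }a(\nu)\neq0,\\ +r\sigma_3&\text{if }a(\nu)=0,\end{cases}
  \qquad\text{and}\qquad \sum_k|s_k-s_\infty|<\infty .
  \label{eq:dichotomy}
\end{equation}
The starting point is an observation of Ref.~\cite{KukGabitov}. The kernel of $\mathbf V(\nu)$ is
the eigenspace of $s$ for the eigenvalue $-r$, and by the compatibility condition the invertible
matrix $\mathbf U(\nu)$ maps it onto the kernel of $\mathbf V''(\nu)$. Since $s_0=-r\sigma_3$,
\begin{equation}
  s_k=r\Bigl(I-\frac{2y_ky_k^\dagger}{y_k^\dagger y_k}\Bigr)\quad\text{at }\lambda=\nu .
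  \label{eq:sk}
\end{equation}

At this point $|q_k|\le\theta$ for some $\theta<1$, and we argue as in the discrete Levinson
theorem~\cite{BenzaidLutz}. Let $\xi_k$ be the ratio of the second component of $y_k$ to the first.
Equation~\eqref{eq:yk} and its inverse, written with the adjugate matrix, give for all large $k$
\begin{subequations}
\begin{align}
  |\xi_k|&\le\theta|\xi_{k-1}|+O(|F_k|)&&\text{if }|\xi_{k-1}|\le1,\label{eq:forward}\\
  |\xi_{k-1}|^{-1}&\le\theta|\xi_k|^{-1}+O(|F_k|)&&\text{if }|\xi_k|\ge1.\label{eq:backward}
\end{align}
\end{subequations}
Suppose that $|\xi_k|\le1$ for some sufficiently large $k$. By~\eqref{eq:forward} this remains true
for all later $k$, and $\sum|\xi_k|<\infty$ over these $k$. The first component of $y_k$ is then
multiplied by $1+O(|F_k|)$ in each step, so $a(\nu)\neq0$. In the opposite case $|\xi_k|>1$ for all
large $k$. Iterating~\eqref{eq:backward} gives
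$|\xi_{k-1}|^{-1}=O(\sum_{j\ge k}\theta^{j-k}|F_j|)$, which is summable. The second component of
$y_k$, now the larger one, is multiplied by $q_k+O(|F_k|)$ in each step, so $y_k\to0$ and
$a(\nu)=0$. In view of~\eqref{eq:sk}, this proves~\eqref{eq:dichotomy}.

By~\eqref{eq:step} and~\eqref{eq:dichotomy} the outgoing field again
satisfies~\eqref{eq:summable}. The result therefore holds on every row as soon as the input is
summable.

The second case of~\eqref{eq:dichotomy} occurs already in the lattice of Ref.~\cite{KukGabitov}.
Take $K=J=1$, a sharp line, and an input on two consecutive edges with $c=\kappa\cos\alpha$ and
$e=2\kappa\sin\alpha$. Then $a(\ii\eta)=[(c+\eta)^2-e^2/4]/(\kappa+\eta)^2$ vanishes at
$\eta=\kappa(\sin\alpha-\cos\alpha)$, which equals $r/4$ for a suitable $\alpha\in(\pi/4,\pi/2)$.
This pulse inverts the first row permanently.

\subsection{Infinite line: linear evolution}
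\label{sec:linear}
Along the sublayer, $\mathbf U'_k\cdots\mathbf U'_1\mathbf V_0=\mathbf V_k\mathbf U_k\cdots\mathbf U_1$.
The limit $\mathbf V_\infty$ is diagonal, so $S'=\mathbf V_\infty S\mathbf V_0^{-1}$ for real
$\lambda$. The matrix $(\lambda-\epsilon)\mathbf V$ equals $\diag(\lambda-\nu,\lambda-\bar\nu)$ in
the ground state, and its entries are interchanged in the inverted state. With
$\chi_\nu=(\lambda-\bar\nu)/(\lambda-\nu)$ we obtain
\begin{equation}
  (a',b')=\begin{cases}(a,\ \chi_\nu b)&\text{if }a(\nu)\neq0,\\
  (\chi_\nu a,\ b)&\text{if }a(\nu)=0.\end{cases}
  \label{eq:ab}
\end{equation}
The relation for $a$ extends to the upper half-plane by analyticity.

In the second case the sublayer removes one zero of $a$ at $\nu$. It retains the energy
$4r=16\im\nu$, which is that of a soliton with this eigenvalue. In the sharp-line lattice of
Ref.~\cite{KukGabitov} all rows have the same $\nu$. If the input has a zero of order $d\ge0$
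there, exactly the first $d$ rows end inverted and all later rows return to the ground state.

The law of Ref.~\cite{KukGabitov}, by which $a$ is conserved and $b/a$ is multiplied by $\chi$ in
each cell, thus holds if and only if the input has $a(\nu_{lj})\neq0$ for all sublayers. The ratio
$f=b^*/a$, however, is divided by $\chi_\nu$ in both cases of~\eqref{eq:ab}. For every summable
input, and at all real $\lambda$ with $a(\lambda)\neq0$, we therefore have after $m$ cells
\begin{equation}
  f(\lambda,m)=\chi(\lambda)^{-m}f(\lambda,0).
  \label{eq:linear}
\end{equation}
This ratio is also the one that evolves linearly in the continuous theory~\cite{GZM}. It is the
Weyl function of the problem on the half-line; see Ref.~\cite{Sakhnovich} for the evolution of Weyl
functions under continuous integrable equations.

\subsection{Continuum limit and resonant absorption}
\label{sec:beer}
Let $\Delta t,\Delta x\to0$ and $m\Delta x\to x$, and let $g_L\to g$ weakly. By~\eqref{eq:pade}
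and~\eqref{eq:Qchi},
\begin{equation}
  \chi(\lambda)^{-m}\to B(\lambda)=\exp\Bigl[-\frac{\ii x}{2}\int\frac{dg(\epsilon)}{\lambda-\epsilon}\Bigr],
  \qquad \im\lambda>0 .
  \label{eq:blaschke}
\end{equation}
The function $\chi^{-m}$ is a finite Blaschke product, so both sides are bounded by one and are the
Poisson integrals of their boundary values. The Poisson kernels span a dense subspace of
$L^1(\mathbb R)$, since a bounded function with zero Poisson integral vanishes. Hence
\[
  \int\chi(\lambda)^{-m}\psi(\lambda)\,d\lambda\to\int B(\lambda+\ii0)\,\psi(\lambda)\,d\lambda
  \qquad\text{for every }\psi\in L^1(\mathbb R).
\]

Suppose that $\Ein$ has compact support. At a time $t_n$ behind the pulse, the input row has
$a=(\tilde Y_0)_{11}$ and $b=Q^{-n}(\tilde Y_0)_{21}$. By~\eqref{eq:Lambda0} and~\eqref{eq:pade}
these converge, locally uniformly on the real axis, to the scattering coefficients
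$a_{\rm in},b_{\rm in}$ of $\Ein$. On every compact interval without zeros of $a_{\rm in}$, the
lattice data $f(\lambda,m)$ therefore converge weakly to $B(\lambda+\ii0)\,b_{\rm in}^*/a_{\rm in}$.
If the line has a density $g(\epsilon)$, this reads
\begin{equation}
  f(\lambda,m)\rightharpoonup\frac{b_{\rm in}^*(\lambda)}{a_{\rm in}(\lambda)}\,
  \exp\Bigl[-\frac{\pi x}{2}\,g(\lambda)
  -\frac{\ii x}{2}\,\mathrm{p.v.}\!\!\int\frac{g(\epsilon)\,d\epsilon}{\lambda-\epsilon}\Bigr].
  \label{eq:beer}
\end{equation}
This is the evolution of the continuous theory~\cite{AKN,GZM}, and the first term in the exponent
is Beer's law.

There is no conflict with $|\chi|=1$ on the real axis. Every sublayer adds $2\pi$ to the phase of
$\chi$, and the average of the rapidly rotating factor $\chi^{-m}$ over a small frequency interval
has modulus below one. The same remark explains why $|a|$ is constant on the lattice but changes
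in a continuous broadened medium. In both problems $|a|^{-2}=1+|f|^2$, and this nonlinear function
of $f$ does not commute with the weak limit.

\section{Conclusions}
\label{sec:conclusions}
We have shown that the MB equations have explicit integrable discretizations of every even order
in time and in space. They use the exchange step of the second-order lattice and keep its exact
invariants; the parameters of the edges and the input and output maps are what changes. Their
convergence is proved with a constant that does not depend on the spectral line, and the proof
includes the scheme of Kuk and Gabitov. For the scattering data we have replaced the assumption
that the medium returns to its ground state by a necessary and sufficient condition, found a linear
law valid for all summable pulses, and recovered resonant absorption from it.

The error estimate is limited to finite rectangles, smooth inputs and an initial state without
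polarization. We have not determined how its constant grows with the orders $K$ and $J$. No
numerical tests were made, so the accuracy at which a higher-order cell becomes cheaper in practice
remains to be measured.

\appendix

\section{Derivation of the explicit step}
\label{app:step}
Write $\mathbf U=-\ii\sigma_3(\lambda-\Sigma_E)$ and $\mathbf V=(\lambda-\Sigma_B)/(\lambda-\epsilon)$, where
\[
  \Sigma_E=\beta I-\ii\sigma_3\bigl[cI-\tfrac12u(e)\bigr],\qquad \Sigma_B=\epsilon I-\tfrac{\ii}{4}s .
\]
These matrices are quaternions, that is, sums of a real scalar and a traceless anti-Hermitian
matrix, with the eigenvalues $\mu,\bar\mu$ and $\nu,\bar\nu$. If $\mu\neq\nu$, the quaternion
$H=\Sigma_E-\Sigma_B=-\ii\sigma_3G$ is nonzero and hence a nonzero multiple of a unitary matrix.
With $\tilde\Sigma_B=\sigma_3\Sigma_B''\sigma_3$, the compatibility condition amounts to
\[
  \Sigma_E'=\tilde\Sigma_B+H,\qquad \Sigma_E'\Sigma_B=\tilde\Sigma_B\Sigma_E .
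\]
We take $\Sigma_E'=H\Sigma_EH^{-1}$ and $\tilde\Sigma_B=H\Sigma_BH^{-1}$, which are quaternions with
unchanged eigenvalues. The first equation is then evident, and the second follows from
\[
  \Sigma_E'\Sigma_B=\tilde\Sigma_B\Sigma_B+H\Sigma_B=\tilde\Sigma_B(\Sigma_B+H).
\]
The formula for $\tilde\Sigma_B$ is $s''=GsG^{-1}$, and the entries of the first equation give $e'$
and $c'$ in~\eqref{eq:step}.

\section{Estimates for the continuous problem}
\label{app:continuous}
The Bloch evolution is a unitary conjugation. Two fields $E$ and $\tilde E$ therefore drive density
matrices that satisfy
\begin{equation}
  |\hat\rho-\tilde{\hat\rho}|(x,t,\epsilon)\le\int_0^t|E-\tilde E|(x,t')\,dt'
  \quad\text{for all real }\epsilon .
  \label{eq:lipschitz}
\end{equation}
It follows that the Picard iteration for $E=\Ein+\int_0^x\!\int\rho\,dg\,dx'$ converges on every
rectangle and that the solution is unique. If $\tilde E$ is the solution for the input
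$\tilde E_{\rm in}$ and the line $g_L$, then
\[
  |E-\tilde E|\le\delta+\int_0^x\!\!\int_0^t|E-\tilde E|\,dt'dx',\qquad
  \delta=\sup_t|\Ein-\tilde E_{\rm in}|+x_{\max}\delta_g .
\]
Iteration gives $|E-\tilde E|\le\delta\sum_k(xt)^k/(k!)^2$, and~\eqref{eq:lipschitz} bounds the
change of $\hat\rho$.

For $j\ge1$ the derivative $\hat\rho^{(j)}=\partial_t^j\hat\rho$ vanishes for $t\le0$ and obeys
\[
  \partial_t\hat\rho^{(j)}=[U(\epsilon),\hat\rho^{(j)}]
  -\frac12\sum_{k=1}^j\binom jk[\partial_t^ku,\hat\rho^{(j-k)}].
\]
The detuning enters only through the unitary part. Hence $|\hat\rho^{(j)}|$ is at most
$\int_0^t|\partial_t^jE|\,dt'$ plus terms with lower derivatives, uniformly in $\epsilon$. By
induction on $j$, the integral inequality above bounds every $t$-derivative of the Picard iterates.
Thus $E$ is smooth in $t$ and vanishes for $t\le0$, and the bounds on its derivatives do not depend
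on $g$.

Now fix $x$ and define $\varphi_j$ for all $j$ by~\eqref{eq:riccati}, with $E(x,t)$ in place of
$\Ein$. The formal series $\phi=\sum_j\varphi_j\lambda^{-j}$ solves
$\phi_t=-2\ii\lambda\phi-\tfrac12E-\tfrac12E^*\phi^2$. Consequently
\begin{equation}
  \begin{pmatrix}1&\phi\\-\phi^*&1\end{pmatrix}\begin{pmatrix}D^*&0\\0&D\end{pmatrix},\qquad
  D=\exp\Bigl(\frac12\int_0^tE^*\phi\,dt'\Bigr),
  \label{eq:formal}
\end{equation}
is a formal solution of~\eqref{eq:jost}, equal to $I$ at $t=0$. Let $Z_M$ be the polynomial in
$1/\lambda$ obtained by cutting off both $\phi$ and $D$ after the power $\lambda^{-M}$. It
solves~\eqref{eq:jost} with a residual $O(\lambda^{-M})$. The propagator of~\eqref{eq:jost} is
bounded in the strip, so Duhamel's formula gives $Y-Z_M=O(\lambda^{-M})$. Using this for $M+1$ gains
one more power. By~\eqref{eq:jost}, each $t$-derivative of $Y-Z_M$ costs at most one power of
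$\lambda$. Thus, for $|\im\lambda|\le1$, $|\lambda|\ge1$ and all $M,j\ge1$,
\begin{equation}
  Y=Z_M+O(\lambda^{-M-1}),\qquad \partial_t^jY=O(\lambda^{-1}),
  \label{eq:expansion}
\end{equation}
uniformly on the rectangle.

\section{Accuracy of the input map}
\label{app:input}
Here $x=0$, $h=\Delta t$ and $M=2K+1$. We write $\cU=\cU_{n,0}$ and $Z=Z_M(t_n,\lambda)$, and denote
by $T$ the transfer matrix of $\Psi_t=U\Psi$ from $t_n$ to $t_{n+1}$. The difference between one
lattice step and one exact step of~\eqref{eq:jost} is the linear map
\[
  \mathcal E[F]=\cU F\,\cU_\infty^{-1}-TFe^{\ii\lambda h\sigma_3}.
\]
We show that $\mathcal E[Y(t_n)]=O(h^M/|\lambda|)$ on $\Gamma$, uniformly in $n$.

The matrix $\ii\sigma_3\mathbf U$ is normal, with the eigenvalues $\lambda-\mu$ and
$\lambda-\bar\mu$. On $\Gamma$ the norms of $\mathbf U/\sqrt{\det\mathbf U}$ and of its inverse are
therefore at most $[(\kappa+1)/(\kappa-1)]^{1/2}$. This gives the first of the bounds
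\begin{equation}
  |\cU^{\pm1}|,\ |\cU_\infty^{\pm1}|\le1+O(h),\qquad
  \cU_\infty^{\pm1}=e^{\mp\ii\lambda h\sigma_3}+O(|h\lambda|^M).
  \label{eq:freebounds}
\end{equation}
The second follows from~\eqref{eq:pade} when $|h\lambda|$ is small and from the first otherwise. It
also holds on any fixed circle.

\emph{Lattice step.} Put $\tilde Z=\cU Z\,\cU_\infty^{-1}$. The normalizing roots cancel, so
$\tilde Z$ is rational, with $\tilde Z(\infty)=I$. At $\mu_k$ only its second column can have a
pole, and this pole is simple. The second column of $Z$ is proportional to $(\varphi,1)^T$, so the
pole is removed by~\eqref{eq:kernel}. By the $\sigma_2$-symmetry there is no pole at $\bar\mu_k$
either. Hence $\tilde Z$ is a polynomial in $1/\lambda$ of degree at most $2M$.

\emph{Exact step.} Let $\Phi(t)$ solve the differential equation in~\eqref{eq:jost} with
$\Phi(t_n)=Z$, so that $\Phi(t_{n+1})=TZe^{\ii\lambda h\sigma_3}$. By~\eqref{eq:expansion},
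$\Phi-Y=O(\lambda^{-M-1})$ on $\Gamma$ throughout the step. Since $\Phi-Y$ solves the same equation,
\[
  \partial_t^j\Phi=\partial_t^jY+O(\lambda^{j-M-1})=O(\lambda^{-1}),\qquad 1\le j\le M .
\]
At $t=t_n$ these derivatives are Laurent polynomials in $\lambda$, so they contain only negative
powers. Let $\Phi_-$ be the Taylor polynomial of $\Phi$ of degree $M-1$ about $t_n$, evaluated at
$t_{n+1}$. It is a polynomial in $1/\lambda$ of degree at most $2M$, with $\Phi_-(\infty)=I$ and
$\Phi_-=Z+O(h)$ for $|\lambda|\ge1$. The remainder $\Phi(t_{n+1})-\Phi_-$ is $O(h^M/|\lambda|)$ on
$\Gamma$ and $O(h^M)$ on any fixed circle about the origin.

\emph{Comparison.} Choose $R\ge1$, independent of $n$ and $h$, such that $|Z-I|\le\tfrac14$ for
$|\lambda|\ge R$. For small $h$ the matrix $\Pi=\cU T^{-1}$ is analytic for $|\lambda|\le2R$, and
$\Theta=\tilde Z\Phi_-^{-1}$ is analytic for $|\lambda|\ge2R$, with $\Theta(\infty)=I$. On the circle
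$|\lambda|=2R$,
\[
  \Pi=\tilde Z\,\cU_\infty e^{\ii\lambda h\sigma_3}\,\Phi(t_{n+1})^{-1}=\Theta\,[I+O(h^M)].
\]
The function $\Pi-I$ contains only nonnegative powers of $\lambda$ and $\Theta-I$ only negative
ones. They are orthogonal in $L^2$ on the circle, taken with the Hilbert--Schmidt norm, and so
\[
  \|\Pi-I\|^2+\|\Theta-I\|^2=\|\Pi-\Theta\|^2\le O(h^{2M})\bigl(1+\|\Theta-I\|^2\bigr).
\]
Both norms on the left are therefore $O(h^M)$.

The bound on $\Theta$ shows that the coefficients of $\tilde Z-\Phi_-$, a polynomial in $1/\lambda$
of bounded degree without constant term, are $O(h^M)$. Hence
\begin{equation}
  \mathcal E[Z]=\tilde Z-\Phi(t_{n+1})=O(h^M/|\lambda|)\quad\text{on }\Gamma .
  \label{eq:EZ}
\end{equation}
The bound on $\Pi$ gives $\cU-T=O(h^M)$ for $|\lambda|\le R$. On the rest of $\Gamma$,
Eqs.~\eqref{eq:freebounds} and~\eqref{eq:EZ} give
\[
  \cU-T=\bigl[\tilde Z\,\cU_\infty-\Phi(t_{n+1})e^{-\ii\lambda h\sigma_3}\bigr]Z^{-1}=O(|h\lambda|^M).
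\]
Thus $\mathcal E$ has the norm $O(|h\lambda|^M)$ on all of $\Gamma$. Applying it to
$Y(t_n)-Z=O(\lambda^{-M-1})$ and adding~\eqref{eq:EZ}, we obtain
$\mathcal E[Y(t_n)]=O(h^M/|\lambda|)$.

\emph{Accumulation.} The error $\mathcal D_n=\cU_{n-1,0}\cdots\cU_{0,0}\,\cU_\infty^{-n}-Y(t_n)$
satisfies $\mathcal D_0=0$ and
\[
  \mathcal D_{n+1}=\cU_{n,0}\,\mathcal D_n\,\cU_\infty^{-1}+\mathcal E[Y(t_n)].
\]
By~\eqref{eq:freebounds}, $\mathcal D_n=O(h^{2K}/|\lambda|)$ on $\Gamma$ for $t_n\le t_{\max}$. This
proves~\eqref{eq:Lambda0}.

\emph{Perturbed input.} Suppose that the input values $c_k,e_k$ are changed by $O(h^M)$ at fixed
$\kappa_k$. Since $|\det\mathbf U|\ge\mathrm{const}\,|\lambda|^2$ on $\Gamma$, the matrix $\cU$
changes by $O(h^M/|\lambda|)$, and~\eqref{eq:Lambda0} still holds. Interpolation at $M$ neighboring
grid points gives the $j$th derivative of $\Ein$ with the error $O(h^{M-j})$, and hence
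$\varphi(t_n,\mu_k)$ with the error $O(h^{M+1})$. By~\eqref{eq:input}, $hc_k$ and $he_k$ are smooth
functions of these $K$ numbers and have no other dependence on $h$. The resulting change of
$c_k,e_k$ is therefore of the admissible size.

\end{document}
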